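\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{{\textstyle\bigwedge}}

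\begin{document}
\title[Deformations of symmetric products]{Deformations of Fukaya Categories of Symmetric Products of Surfaces with Stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $A_\infty$ deformation theory of the partially wrapped Fukaya category of $\Sym^k(\Sigma)$, where $\Sigma$ has any genus $g$ and has stops on every boundary circle. Let $n$ be the number of arcs in a full formal arc system and let $2\le k\le n-2$. Unless $\Sigma$ has a single stop and $k=g$, we prove that the Hochschild dg Lie algebra is formal, and that its cohomology is the semidirect product of $H^1(\Sigma)$ with an abelian Lie algebra. In particular, all deformations are unobstructed. For graded surfaces of genus zero we find the dimension of the deformation space and integrate the directions coming from the boundary to a polynomial family, all of whose fibres are again unobstructed.
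\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface with a finite set $\Lambda$ of stops on its boundary. Auroux \cite{Au1,Au2} attached to each symmetric product a partially wrapped Fukaya category $\mathcal W(\Sym^k(\Sigma),\Lambda^{(k)})$. It is generated by products of arcs, and their endomorphism algebra is a strands algebra of bordered Heegaard Floer homology \cite{LOT1,Za}. For $k=1$ one obtains gentle algebras, and for the disc one obtains the higher Auslander algebras of type $\mathbb A$ \cite{DJL}.

Seidel \cite{Se} proposed that deformations of Fukaya categories should reflect partial compactifications. For $k=1$, Barmeier, Schroll and Wang \cite{BSW} constructed a semi-universal family over an affine space and identified its fibres with categories of orbifold surfaces. For $k\ge2$ much less is available. Schroll, Solotar and Wen \cite{SSW} proved that the symmetric products of the disc are rigid. Lu and Wang \cite{LW} computed the Hochschild cohomology of the symmetric square of an annulus and deformed it along each basic class of degree two. They raised the problem of understanding the $A_\infty$ deformations for symmetric products of general surfaces. When there is one stop, Lipshitz, Ozsv\'ath and Thurston \cite{LOT3} identified the mod $2$ Hochschild cohomology, as a vector space, with a knot Floer group.

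In this paper we solve the algebraic deformation problem in general, apart from one family of cases. The categories are not Calabi--Yau and their obstruction spaces are often nonzero, so a computation of tangent spaces does not settle the question. We determine the whole $L_\infty$ structure.

Let $g$ be the genus, $B$ the set of boundary circles, $b=|B|$, and $n_i\ge1$ the number of stops on the circle $i$. For $I\subset B$ let $\partial_I\in H_1(\Sigma)$ be the sum of the classes of the circles in $I$. Put
\[
n_I=\sum_{i\in I}n_i,\quad N=n_B,\quad n=N+2g+b-2,\quad \kappa=\min(k,n-k),\quad \fh=H^1(\Sigma;\Bbbk).
\]
Let $A$ be the $\ZZ/2$-graded strands algebra with $k$ strands over a field $\Bbbk$ of characteristic zero. It may be formed with any full formal arc system and any choice of signs (Definition~\ref{def:lift}).

\begin{theorem}[see Theorems~\ref{thm:HH} and \ref{thm:formal}]\label{thm:A}
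Assume $2\le k\le n-2$ and $(N,k)\ne(1,g)$.
\begin{enumerate}
\item The Hochschild dg Lie algebra of $A$ is formal.
\item There is a decomposition
\[
\HH^*(A)=\bigoplus_{j=0}^{\kappa}\ext^j\fh\ \oplus\ E\ \oplus\bigoplus_{\emptyset\ne I\subsetneq B}M_I,
\qquad \dim M_I=\binom{2g+b-2}{k-n_I},
\]
with $E=0$ if $N>\kappa$. The only nonzero brackets between these summands are $[\varphi,x]=\varphi(\partial_I)\,x$ for $\varphi\in\fh$ and $x\in M_I$.
\item All deformations of $A$ are unobstructed. Over a local Artinian algebra $(R,\fm)$, the equivalence classes of curved $A_\infty$ deformations form the set
\[
(\HH^{\mathrm{even}}(A)\otimes\fm)\big/\exp(\fh\otimes\fm).
\]
\end{enumerate}
\end{theorem}

Some restriction on $k$ is needed: for $k=1$ the Kronecker quiver has $\HH^1\cong\mathfrak{sl}_2$. In genus zero the categories admit $\ZZ$-gradings, and this is the setting of \cite{LW}. There the answer is completely explicit.

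\begin{theorem}[see Theorem~\ref{thm:planar}]\label{thm:B}
Let $g=0$ and $2\le k\le n-2$. A $\ZZ$-grading of $A$ determines numbers $\lambda_i$, $i\in B$, with sum $n-2k$, such that $M_I$ lies in degree $k+\lambda_I$, where $\lambda_I=\sum_{i\in I}\lambda_i$. The semi-universal deformation has a smooth base of dimension
\[
\binom{b-1}{2}+\sum_{\substack{\emptyset\ne I\subsetneq B\\ \lambda_I=2-k}}\binom{b-2}{k-n_I}.
\]
If the quiver of the arc system is acyclic and $(n,k)\ne(4,2)$, the directions in the sum integrate to a polynomial family of $A_\infty$-algebras, and every fibre has unobstructed deformations.
\end{theorem}

The first term counts twists of the product by a bicharacter of $H_1(\Sigma)$. The others have the shape predicted by Seidel: for a suitable arc system, the deformations along $M_I$ add a curvature made of Reeb chords going once around the circles in $I$ (Proposition~\ref{prop:curv}).

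The proof has two steps. First, we grade Hochschild cochains by a weight in $H_1(\Sigma)$ and by an auxiliary degree $\delta$, which exists even when $A$ has no $\ZZ$-grading. Using the Koszul self-duality of \cite{LOT3,Zh}, we show that each nonzero weight contributes in a single degree $\delta$, and that weight zero gives the cohomology of a subcomplex of a torus. Second, we study the minimal $L_\infty$ model. An inequality between degrees excludes all operations involving an $M_I$, except for the action of $\fh$. In weight zero, where degrees do not suffice, we construct a deformation in all directions at once as a tensor product of $A_\infty$-algebras.

Three points remain open. We do not decide the case $(N,k)=(1,g)$. For $N\le\kappa$, which forces $g>0$, we give only an upper bound for $\dim E$. Finally, we do not identify the deformed categories with Fukaya categories of compactifications.

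\begin{notation}
The field $\Bbbk$ has characteristic zero, differentials raise degrees, and products are read from left to right. We assume $2\le k\le n-2$ throughout. Deformations are Maurer--Cartan elements of the Hochschild complex, up to gauge equivalence.
\end{notation}

\section{Preliminaries}

\subsection{Strands algebras of surfaces with stops}

Let $\Sigma$ be connected. Fix a full formal arc system $\cL$, that is, $n$ disjoint arcs which cut $\Sigma$ into discs with exactly one stop each. The $N$ oriented components of $\partial\Sigma\setminus\Lambda$ are called \emph{lines}, and the endpoints of the arcs are called \emph{points}. The points cut the lines into \emph{segments}. A segment is \emph{inner} if it lies between two points. A \emph{chord} is an interval $[p,q]$ between points $p<q$ of one line. Let $Q$ be the connected quiver with the arcs as vertices and the inner segments as arrows.

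For $r$-element subsets $s,t\subset\cL$, a \emph{strand diagram} $a\colon s\to t$ is a bijection in which each arc is either carried to its image by a specified chord, or fixed by a \emph{horizontal} strand. We regard $a$ as the sum of all ways of placing each horizontal strand at one of the two endpoints of its arc. Placed strands $[p,q]$ and $[u,v]$ \emph{cross} if $p<u\le v<q$. The product is concatenation, and is zero if the endpoints do not match or two strands cross twice. The differential is the sum of those resolutions of a crossing that lower the number of crossings by exactly one. This defines a dg algebra $\cA_r$ over $\FF$ \cite{LOT1,Za}.

Auroux's identification of the Fukaya category with the perfect modules over $\cA_k$ is made over $\FF$. As in \cite{LW}, we use the strands algebra as the model of the category in characteristic zero. This requires signs, and we allow all choices.

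\begin{definition}\label{def:lift}
A \emph{sign lift} is a $\ZZ/2$-graded dg algebra $A_\ZZ$ over $\ZZ$ which has the strand diagrams as a homogeneous basis, has the same idempotents as $\cA_k$, and whose structure constants are those of $\cA_k$ with signs inserted. We fix one and put $A=A_\ZZ\otimes\Bbbk$.
\end{definition}

\begin{remark}
Sign lifts exist. Following an idea of Gallais \cite{Ga}, use the double cover of $\mathfrak S_k$ generated by the elements $u_{ij}=(\gamma_i-\gamma_j)/\sqrt2$ of the Clifford algebra with $\gamma_i^2=1$. After ordering the arcs, a diagram $a$ defines a permutation. Take pairs $(a,w)$ with $w$ a lift of this permutation, with the parity of $w$, and set
\[
(a,-w)=-(a,w),\qquad (a,w)(a',w')=(aa',ww'),\qquad d(a,w)=\sum(a_{ij},u_{ij}w).
\]
Here $a_{ij}$ resolves the crossing of the outer strand $i$ with the inner strand $j$. For placed diagrams numbered in the order of their endpoints, these are the rules of Khovanov's signed nil-Coxeter dg algebra \cite{Kh}. Renumbering only shifts objects, so the axioms hold.
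\end{remark}

\subsection{Weights and degrees of Hochschild cochains}

Let $\Gamma$ be the free abelian group on the inner segments. We view its elements as functions on all segments, extended by zero. The sum of the chords of $a$ is its \emph{multiplicity} $\bm(a)\in\Gamma$. If $p^-$ and $p^+$ are the segments before and after a point $p$, put
\[
\Delta_pm=m(p^+)-m(p^-),\qquad \bar m(p)=\tfrac12\bigl(m(p^+)+m(p^-)\bigr),\qquad
\omega(m,m')=\sum_p\Delta_pm\cdot\bar m'(p).
\]
The form $\omega$ is alternating. Following \cite[Section~3.3]{LOT1}, let $\iota(a)$ be the sum of $\overline{\bm(a)}$ over the starting points of the strands of $a$, minus the number of crossings. It does not depend on where the horizontal strands are placed. The differential raises $\iota$ by one, and
\begin{equation}\label{eq:iota}
\iota(aa')=\iota(a)+\iota(a')+\omega(\bm(a),\bm(a'))\qquad\text{if }aa'\ne0.
\end{equation}
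A diagram with one chord has $\iota=\frac12$. In general each chord contributes at least $\frac12$, so $\iota(a)>0$ unless $a$ is an idempotent.

Let $H\subset\Gamma$ be the group of cycles of $Q$, so that $H\cong H_1(\Sigma)$ has rank $n-N+1$. A segment $\sigma$ lies on a boundary circle $i(\sigma)$. It also borders one of the discs, whose stop lies on a circle $j(\sigma)$. For $P\in\QQ^B$ put
\[
c_P(\sigma)=P_{j(\sigma)},\qquad (\partial P)(\sigma)=P_{i(\sigma)}-P_{j(\sigma)}.
\]
If an arc $e$ has endpoints $p,p'$, then $p^-$ and $p'^+$ border the same disc, as do $p^+$ and $p'^-$. Hence $\partial P$ is a cycle and $\bar c_P(p)=\bar c_P(p')=:\bar c_P(e)$. We write $\bar c_P(s)=\sum_{e\in s}\bar c_P(e)$. The cycle $\partial P$ vanishes only for constant $P$, and $\partial\one_I=\partial_I$ for the indicator function $\one_I$. If $m$ is the multiplicity of a sequence of diagrams leading from $s$ to $t$, then
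\begin{equation}\label{eq:omega}
\omega(m,\partial P)=\bar c_P(t)-\bar c_P(s),
\end{equation}
because the jumps $\Delta_pm$ add up to zero along each line.

We use the normalized Hochschild complex relative to the idempotents. It is the product of the lines spanned by the cochains $f=(a_1,\dots,a_r\parallel a)$. Here $a_1,\dots,a_r$ is a composable sequence of non-idempotent diagrams from $s$ to $t$, and $f$ sends it to the diagram $a\colon s\to t$. The \emph{weight} of $f$ is $\chi=\bm(a)-\sum\bm(a_i)\in H$. The complex is the product of its weight spaces $\fg_\chi$, and each of these has finite rank. If $\chi=\partial P$, define
\[
\delta_P(f)=r+\iota(a)-\sum_i\iota(a_i)-\sum_{i<j}\omega(\bm(a_i),\bm(a_j))+\bar c_P(s)+\bar c_P(t)-\bar c_P(\cL).
\]
In weight zero we write $\delta=\delta_0$.

\begin{lemma}\label{lem:delta}
We have $\delta_{P+\one_B}=\delta_P+2k-n$. For the insertion of $f'$ into $f$ we have $\delta_{P+P'}(f\circ f')=\delta_P(f)+\delta_{P'}(f')-1$. The Hochschild differential raises $\delta_P$ by one.
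\end{lemma}

\begin{proof}
The first formula is immediate. Suppose that $f'$ runs from $s'$ to $t'$, and let $m_L$ and $m_R$ be the multiplicities of the inputs to its left and right. The two sides of the second formula differ by
\[
\omega(m_L,\partial P')+\omega(\partial P',m_R)+\bar c_{P'}(s)-\bar c_{P'}(s')+\bar c_{P'}(t)-\bar c_{P'}(t'),
\]
which is zero by \eqref{eq:omega}. The differential and the product of $A$ have $\delta=2$ by \eqref{eq:iota}, which gives the last claim.
\end{proof}

We identify $\fh=\Hom(H,\Bbbk)$ with the linear forms on $\Gamma$ that vanish on a fixed spanning tree of $Q$. For $\varphi\in\fh$, the derivation $\theta_\varphi(a)=\varphi(\bm(a))\,a$ is a cocycle of weight zero with $\delta=1$. It satisfies $[\theta_\varphi,f]=\varphi(\chi)f$ for $f\in\fg_\chi$.

\subsection{A small Hochschild complex}

Over $\FF$ consider the dg algebra
\[
C=\bigoplus_{s,t}\cA_k(s,t)\otimes\cA_{n-k}(t^c,s^c),\qquad (a\otimes a')(b\otimes b')=ab\otimes b'a',
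\]
where $s^c=\cL\setminus s$. Let $\tau=\sum\rho\otimes\rho\in C$. The sum runs over all chords $\rho$ joining distinct arcs, completed by horizontal strands in all possible ways.

\begin{theorem}[{\cite[Theorem~13 and Section~8]{LOT3}, \cite[Sections~2--4]{Zh}}]\label{thm:koszul}
Suppose $N=1$. Then $d\tau+\tau^2=0$, so $\tau$ is a twisting cochain from the dual coalgebra of $\cA_{n-k}^{\mathrm{op}}$ to $\cA_k$. The homology of the associated twisted tensor product is spanned by the pairs of complementary idempotents.
\end{theorem}

Give $a\otimes a'$ the weight $\bm(a)-\bm(a')$. In weight $\partial P$ give it the degree
\begin{equation}\label{eq:deltaC}
\delta_P(a\otimes a')=\iota(a)+\iota(a')+\bar c_P(s)+\bar c_P(t)-\bar c_P(\cL).
\end{equation}

\begin{proposition}\label{prop:small}
For every arc system, $D=d+[\tau,-]$ is a differential on $C$. The map
\[
f\longmapsto\sum f(\rho_1,\dots,\rho_r)\otimes\rho_r\cdots\rho_1,
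\]
summed over composable sequences of terms of $\tau$, is a map of dg algebras from the Hochschild complex of $\cA_k$ to $(C,D)$. It preserves weights and $\delta_P$, and it is a quasi-isomorphism in each weight.
\end{proposition}

\begin{proof}
We first extend Theorem~\ref{thm:koszul} to all $N$. Concatenate the lines. A line with matched points comes from a surface with one stop exactly when surgery along the matched pairs produces no closed component. Each closed component passes through a junction of two of the old lines, since each disc of $\Sigma$ contains a stop. Add a matched pair with one point at this junction and the other at the end of the line. This merges the closed component with the non-closed one, and we repeat until none is left. Now keep the new arcs outside $s$ and consider only multiplicities supported on the old inner segments. The resulting summands of the algebras, of $\tau$ and of the twisted tensor product are the original ones. So the theorem holds for all $N$.

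Everything is positively graded by total multiplicity. By the fundamental theorem on twisting morphisms \cite[Theorem~2.3.1]{LV}, $\tau$ induces a quasi-isomorphism from the dual coalgebra to the bar construction of $\cA_k$. The displayed map is restriction along it. It is a quasi-isomorphism in each weight, by the finite filtration by the total multiplicity of the inputs. The claim about $\delta_P$ follows from \eqref{eq:iota} and $\iota(\rho_i)=\frac12$.
\end{proof}

\section{Hochschild cohomology of the strands algebras}

Until Subsection~\ref{sub:zero} we work over $\FF$.

\subsection{A cancellation lemma}

Fix a weight $\chi$ and a generator $a\otimes a'$ of $C_\chi$. Call the strands of $a$ \emph{particles}. Call the strands of $a'$ \emph{holes}, and reverse their direction. Then each arc is the source of exactly one strand and the target of exactly one strand. (On a single line these are Postnikov's decorated permutations \cite{Po}.) Unless the arc carries a horizontal strand, its source and its target are each located at one of its endpoints. The jump $\Delta_p\chi$ is the number of sources at $p$ minus the number of targets at $p$. Thus $\chi$ divides the arcs into two classes.
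\begin{itemize}
\item A \emph{split} arc has its source at one prescribed endpoint and its target at the other.
\item A \emph{neutral} arc with endpoints $p,p'$ is in one of four \emph{states}: $p$ (source and target both at $p$), $p'$, $\bullet$ (horizontal particle), or $\circ$ (horizontal hole).
\end{itemize}
The terms of $D$ are obtained by the following moves, whenever no double crossing results:
\begin{enumerate}
\item[(i)] resolve a crossing of two particles or of two holes;
\item[(ii)] exchange the target $p$ of a particle with the target $q>p$ of a hole;
\item[(iii)] exchange the source $p$ of a hole with the source $q>p$ of a particle.
\end{enumerate}
A horizontal strand takes part in a move by being placed at either endpoint. States can change only from $\{\bullet,\circ\}$ to $\{p,p'\}$. Hence, if we prescribe a set $U_e$ of allowed states for each neutral arc $e$, we obtain a subquotient complex $C(U)$.

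Given $U$, we read a \emph{word} along each line. Write $S$ at the source and $T$ at the target of each split arc. Write $ST$ at $p$ if $U_e=\{p,\bullet\}$, and $TS$ at $p$ if $U_e=\{p,\circ\}$. In these two cases we regard the horizontal strand as placed at $p$. Other points contribute nothing.

\begin{lemma}\label{lem:cancel}
If two consecutive letters of some word are equal, then $C(U)$ is acyclic.
\end{lemma}

\begin{proof}
We treat $SS$; the case $TT$ is symmetric. Let $p<q$ be the points carrying the two letters. After filtering by states, we may assume that $U_e$ is a singleton for all neutral arcs other than those through $p$ and $q$.

Suppose first that no arc has as its state a point between $p$ and $q$. Then exchanging the sources $p$ and $q$ is a fixed-point-free involution on the generators. It keeps particles as particles and holes as holes, and one of any two partners occurs in the differential of the other.

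Number the source positions in order, giving $p$ and $q$ the same number, and number the target positions in order. Filter by the sum, over the particles, of the number of the target minus the number of the source. This removes all moves (ii) and (iii) except the exchange of $p$ and $q$. Next filter by the number of crossings among placed strands, not counting a crossing between the two strands with sources $p$ and $q$. This number is preserved by the involution. Every other move (i) lowers it, because a resolution which also uncrossed those two strands would remove at least three crossings. What remains of $D$ joins each generator to its partner, so $C(U)$ is acyclic.

In general, let $u$ be the first point after $p$ that is the state of an arc, and suppose $u<q$. If we replace $\{u\}$ by $\{u,\bullet\}$, the complex is acyclic by the first case. So replacing $\{u\}$ by $\{\bullet\}$ only shifts the cohomology, and we conclude by induction on the number of such points.
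\end{proof}

\subsection{Nonzero weights}

\begin{proposition}\label{prop:nonzero}
Let $\chi\ne0$. Then $H^*(C_\chi)=0$ unless $\chi=\partial_I$ for some $\emptyset\ne I\subsetneq B$. In that case the cohomology is concentrated in degree $\delta_{\one_I}=k$ and has dimension $\binom{n-N}{k-n_I}$.
\end{proposition}

\begin{proof}
\emph{Step 1: colours.} Call a line \emph{marked} if it meets a split arc. There is at least one marked line. By Lemma~\ref{lem:cancel} we may assume that the letters of the split arcs alternate on each marked line $v$. Then $\chi$ takes its values on $v$ in $\{0,1\}$ or in $\{0,-1\}$. Put $P_v=1$ in the first case and $P_v=0$ in the second. The \emph{colour} $c=P_v-\chi$ of a segment of $v$ is $0$ or $1$. It drops at each $S$ and rises at each $T$.

Let $d_v$ be the distance from a line $v$ to the marked lines, in the connected graph whose vertices are the lines and whose edges are the arcs. For each unmarked $v$ choose a \emph{parent arc} joining it to a line at distance $d_v-1$. Inductively, let $P_v$ be the colour at the other end of this arc, and give all segments of $v$ that colour. Thus $c=P_v-\chi$ on every line.

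\emph{Step 2: degenerating the differential.} For a point $p$ of $v$ put
\[
\nu(p)=\bar c(p)+(1-2P_v)\,\frac{d_v}{3N}.
\]
Name the endpoints of each neutral arc so that $\nu(p)\le\nu(p')$, and call the arc \emph{tilted} if the inequality is strict. The parent arc of $v$ is tilted. Its endpoint on $v$ is $p'$ if $P_v=0$, and is $p$ if $P_v=1$. If the endpoints of a neutral arc have different colours, then it is tilted, $p$ has colour $0$ and $p'$ has colour $1$.

For a placed generator, let $G_0$ be $\iota(a)+\iota(a')$ plus the sum of $\nu$ over the sources and targets of the particles. Every move raises $G_0$ by one. This is clear for (i). By \eqref{eq:iota}, move (ii) raises $\iota(a)+\iota(a')$ by $1+\bar\chi(q)-\bar\chi(p)$, and move (iii) raises it by $1+\bar\chi(p)-\bar\chi(q)$. The change in the sum of $\nu$ cancels these corrections, since $\nu+\bar\chi$ is constant on each line.

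Now place every $\bullet$ at $p$. Let $G$ be $G_0$ plus the sum of $\nu(p')-\nu(p)$ over the neutral arcs in state $p$ or $\bullet$. A term of $D$ raises $G$ by one, with an additional $\nu(p')-\nu(p)$ for each change of state $\bullet\to p'$ or $\circ\to p$. Let $D_1$ be the part of $D$ raising $G$ by exactly one. Conjugating $D$ by $z^G$, dividing by $z$ and setting $z=0$ gives $D_1$. By semicontinuity of rank,
\begin{equation}\label{eq:semi}
\dim H^*(C_\chi,D)\le\dim H^*(C_\chi,D_1).
\end{equation}
This also holds degree by degree for any grading of the generators in which $D$ is homogeneous. Moreover $(C_\chi,D_1)=\bigoplus C(U)$, where $U_e$ is $\{p,\bullet\}$ or $\{p',\circ\}$ for tilted arcs, and consists of all four states for the other neutral arcs.

Suppose that $C(U)$ is not acyclic, so that all its words alternate. On a marked line this means:
\begin{equation}\label{eq:rule}
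\text{a pair $ST$ can occur only in colour $1$, and a pair $TS$ only in colour $0$.}
\end{equation}
Assume \eqref{eq:rule} on the parent line of $v$. Then the parent arc must contribute its pair on $v$, namely $TS$ if $P_v=0$ and $ST$ if $P_v=1$. So \eqref{eq:rule} holds on $v$. By induction it holds on all lines, and the sets $U_e$ of the parent arcs are determined. In particular the endpoints of each neutral arc have the same colour, since otherwise both choices of $U_e$ would violate \eqref{eq:rule}.

It follows that $c(p^-)=c(p'^+)$ and $c(p^+)=c(p'^-)$ for all arcs, split or neutral. So $c$ is constant on the segments bordering any one disc. The first and last segments of $v$ have colour $P_v$, and the two segments next to a stop border the same disc. Hence $P_v$ depends only on the circle containing $v$. Thus $c=c_P$ and $\chi=\partial P$ with $P=\one_I$, and $I$ is nonempty and proper because $\chi\ne0$.

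\emph{Step 3: counting.} Let $\chi=\partial_I$ and use the degree \eqref{eq:deltaC}. Consider a neutral arc of colour $0$ which is not a parent arc. By \eqref{eq:rule}, the complexes with $U_e=\{p,\bullet\}$ and $U_e=\{p',\bullet\}$ are acyclic. Whether or not the arc is tilted, we filter with pieces $\{p'\}$, $\{p,\bullet\}$, $\{\circ\}$. We are left with the state $\circ$, and with the state $\bullet$ raised in degree by one. In colour $1$ we are left in the same way with $\bullet$, and with $\circ$ raised by one. By \eqref{eq:deltaC}, in both colours one of the two options adds $0$ both to $\delta_P$ and to the number of particles, and the other adds $1$ to both.

After these reductions the parent arc of an unmarked line $v$ is necessarily horizontal. It adds $P_v$ to both numbers.

What remains is a tensor product over the marked lines. On a line with $2u$ letters, filter by total multiplicity, so that only moves (i) remain. If $\bm(a)$ or $\bm(a')$ reaches $2$, then two consecutive endpoints of that diagram are starting points, and the involution argument of Lemma~\ref{lem:cancel} shows that the piece is acyclic. Otherwise the generator is determined by choosing $\bm(a)=\bm(a')\in\{0,1\}$ on each of the $u-1$ intervals between letters on which $\chi=0$. It has $u$ chords and no crossings, so $\iota(a)+\iota(a')=u/2$. The line's share of $\bar c_P(\cL)$ is also $u/2$, and each particle adds $1$ to $\bar c_P(s)+\bar c_P(t)$. So $\delta_P$ again equals the number of particles. Counting particles by a variable $z$, the line contributes $z^{P_v}(1+z)^{u-1}$.

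Thus all surviving generators have $\delta_P=k$. There are $n_I$ lines with $P_v=1$, and there are $n-N$ factors $1+z$ in total. The number of survivors is therefore the coefficient of $z^k$ in $z^{n_I}(1+z)^{n-N}$. This bounds the cohomology from above by \eqref{eq:semi}. Equality holds because all reductions preserve the Euler characteristic.
\end{proof}

\subsection{Weight zero}

In weight zero all arcs are neutral. The generators in which a given arc has state $p'$ span a dg ideal of $C_0$. The quotient is the complex obtained by deleting the point $p'$. We therefore allow arcs with only one endpoint in this subsection. The proof of Lemma~\ref{lem:cancel} applies to them unchanged.

\begin{lemma}\label{lem:tree}
Suppose that there are $r$ arcs, and that those with two endpoints form a tree on the set of lines. Then the weight zero complex with $j$ particles has cohomology $\FF\cdot1$ for $0\le j\le r$.
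\end{lemma}

\begin{proof}
Suppose first that there is one line, so that each arc has one endpoint. For $j=r$ the complex is one-dimensional. Let $j<r$ and let $p$ be the first point. Consider the subcomplex with states $\{p,\bullet\}$ at $p$. At the next point $q$ the states $\{q,\circ\}$ give the word $STTS$, so up to quasi-isomorphism only $\bullet$ remains there. Continuing along the line, only the generator with $r$ particles remains. So this subcomplex is acyclic for $j<r$. The quotient is the complex with $p$ deleted, and we use induction on $r$.

In general, let $e$ be an edge of the tree, separating $r_1$ arcs on the side of $p$ from $r_2$ arcs on the side of $p'$. Displaying only $U_e$, we have an exact sequence
\[
0\to C_0\to C(p,\bullet,\circ)\oplus C(p',\bullet,\circ)\to C(\bullet)\oplus C(\circ)\to0.
\]
By induction and the K\"unneth formula, the cohomology of the last two terms is spanned by units, indexed by the number $i$ of particles on the side of $p$. Label the units of the middle term by $2i$ for the first summand and by $2i+1$ for the second. The labels that occur are the integers $l$ with
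\[
0\le l\le2r_1+2,\qquad 2(j-r_2)-1\le l\le2j+1.
\]
They form a nonempty interval. The last term has one unit for each pair of consecutive labels. So the induced map on cohomology is the coboundary map of a path graph, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:zero}
The cup products of the classes $\theta_\varphi$ span a subspace $\bigoplus_{j\le\kappa}\ext^j\Hom(H,\FF)$ of $H^*(C_0)$. The quotient has dimension $\binom{n-N+1}{j+1}$ in degree $\delta=j\ge n-\kappa$, and is zero in lower degrees.
\end{proposition}

\begin{proof}
Choose a spanning tree in the graph of lines and arcs. To each of the other $n-N+1$ arcs attach a circle with two vertices $p,p'$ and two edges $\bullet,\circ$. Let $\mathbb T$ be the product of these circles, a regular cell complex. A generator $x$ determines a cell $\sigma(x)$ through its states. For a cell $\sigma$, let $C_\sigma$ be the quotient dg algebra of $C_0$ spanned by those $x$ for which $\sigma$ is a face of $\sigma(x)$.

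The $C_\sigma$ form a diagram of dg algebras on the face poset of $\mathbb T$. As a diagram of vector spaces it is a sum of constant diagrams on closed cubes. Hence its limit $C_0$ is also its derived limit.

Suppose that $\sigma$ has $\alpha$ coordinates $\bullet$ and $\beta$ coordinates $\circ$. Then $C_\sigma$ is the complex of Lemma~\ref{lem:tree} with $r=n-\alpha-\beta$ and $j=k-\alpha$. So its cohomology is $\FF\cdot1$ on the subcomplex
\[
X=X_\bullet\cap X_\circ,\qquad X_\bullet=\{\alpha\le k\},\qquad X_\circ=\{\beta\le n-k\},
\]
and $C_\sigma=0$ elsewhere. The units therefore give a ring isomorphism $H^*(C_0)\cong H^*(X)$.

Collapsing the edges $\circ$ gives a homotopy equivalence from $X_\bullet$ to the $k$-skeleton of the torus with its minimal cell structure. Likewise $X_\circ$ is equivalent to the $(n-k)$-skeleton. Since $\alpha+\beta\le n$, we have $X_\bullet\cup X_\circ=\mathbb T$. By the Mayer--Vietoris sequence, the image of $H^*(\mathbb T)$ in $H^*(X)$ is $H^{\le\kappa}(\mathbb T)$. The cokernel in degree $j$ is $H^{j+1}(\mathbb T)$ for $j\ge n-\kappa$, and zero otherwise. In particular $H^1(X)=H^1(\mathbb T)$ has dimension $n-N+1$.

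It remains to show that $\varphi\mapsto[\theta_\varphi]$ is injective. The image of $\theta_\varphi$ in $C_0$ is $\sum\varphi(\rho)\,\rho\otimes\rho$, and the degree zero part of $C_0$ is spanned by idempotents. So if the class vanishes, then $\varphi$ vanishes on every loop of $k$-subsets formed by moving one element at a time along a chord, in either direction. The group $H$ is generated by simple cycles of chords joining distinct arcs. (A loop of $Q$ is a difference of two such chords, since its line contains a third point.) Given such a cycle, choose $s$ containing some but not all of its arcs, and move each of these elements on to the position of the next. This loop traverses the cycle once. Hence $\varphi|_H=0$.
\end{proof}

\subsection{Characteristic zero}\label{sub:zero}

\begin{theorem}\label{thm:HH}
We have $\HH^*(A)=\bigoplus_{j\le\kappa}\ext^j\fh\oplus E\oplus\bigoplus_{\emptyset\ne I\subsetneq B}M_I$, with weights, degrees and dimensions as follows.
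\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
\hline
summand & weight & degree & dimension\\
\hline
$\ext^j\fh$ & $0$ & $\delta=j$, \ $0\le j\le\kappa$ & $\binom{n-N+1}{j}$\\
$E^j$ & $0$ & $\delta=j$, \ $n-\kappa\le j\le n-N$ & at most $\binom{n-N+1}{j+1}$\\
$M_I$ & $\partial_I$ & $\delta_{\one_I}=k$ & $\binom{n-N}{k-n_I}$\\
\hline
\end{tabular}
\end{center}
The summand $\ext^j\fh$ is spanned by cup products of the classes $\theta_\varphi$.
\end{theorem}

\begin{proof}
Each weight space of the Hochschild complex of $A_\ZZ$ is free of finite rank and reduces mod $2$ to that of $\cA_k$. Hence its cohomology over $\Bbbk$ is at most as large as over $\FF$, in each degree where $\delta_P$ is defined, and the Euler characteristics agree. With Propositions~\ref{prop:small} and \ref{prop:nonzero} this settles the nonzero weights.

In weight zero, all mod $2$ classes of degree less than $\kappa$ are products of the $\theta_\varphi$, so they lift to $\ZZ$. Thus the integral cohomology has no $2$-torsion in degrees at most $\kappa$. The products that are independent mod $2$ are therefore independent over $\Bbbk$. Let $E$ be a homogeneous complement to their span and apply Proposition~\ref{prop:zero}.
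\end{proof}

\section{Deformations of the strands algebras}

\subsection{Formality of the Hochschild complex}

By Theorem~\ref{thm:HH}, the dg Lie subalgebra $\fg=\bigoplus_{\chi\in\partial\ZZ^B}\fg_\chi$ is quasi-isomorphic to the whole Hochschild complex. Choose a contraction of $\fg$ onto $L=\HH^*(A)$, with inclusion $i$, projection $\pi$ and homotopy $h$ such that $hi=\pi h=h^2=0$. We take it homogeneous for weight, parity and $\delta_P$, and also for the $\ZZ$-grading if there is one. We also require $i(1)=1$ and $i(\varphi)=\theta_\varphi$ for $\varphi\in\fh$.

Homotopy transfer \cite[Section~10.3]{LV} gives operations $l_r$, $r\ge2$, on $L$ and an $L_\infty$ quasi-isomorphism $F\colon L\to\fg$. They add weights. If $x_j$ has weight $\partial P_j$ and $P=\sum P_j$, then by Lemma~\ref{lem:delta}
\begin{equation}\label{eq:lr}
\delta_P\bigl(l_r(x_1,\dots,x_r)\bigr)=3+\sum_j\bigl(\delta_{P_j}(x_j)-2\bigr).
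\end{equation}
For $F_r$ the same formula holds with $2$ in place of $3$.

\begin{lemma}\label{lem:h}
An operation $l_r$ with an input in $\Bbbk\cdot1\oplus\fh$ is zero, except that $l_2(\varphi,x)=\varphi(\chi)x$ for $\varphi\in\fh$ and $x$ of weight $\chi$.
\end{lemma}

\begin{proof}
The bracket with $1$ vanishes on normalized cochains, and the bracket with $\theta_\varphi$ is a scalar on each weight space. In the tree formula for $l_r$, such an input is bracketed with an element in the image of $i$ or of $h$. The result is a multiple of that element. For $r\ge3$ the next map applied produces $hi$, $h^2$ or $\pi h$, and these vanish.
\end{proof}

\begin{lemma}\label{lem:M}
An operation $l_r$ with an input in some $M_I$ and no input in $\Bbbk\cdot1\oplus\fh$ is zero.
\end{lemma}

\begin{proof}
Assume first $k\le n-k$. Let $u\ge1$ of the inputs lie in $M_{I_1},\dots,M_{I_u}$, and put $P=\sum\one_{I_j}$. The other inputs have weight zero and $\delta\ge2$. By \eqref{eq:lr}, the output $y$ satisfies
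\[
\delta_P(y)\ge3+u(k-2).
\]
Suppose $y\ne0$. By Theorem~\ref{thm:HH} we have $P=\one_J+\mu\one_B$ with $J\subsetneq B$ and $\mu=\min P\ge0$.

If $J\ne\emptyset$, then $y\in M_J$. So $\delta_P(y)=k+\mu(2k-n)\le k$, which contradicts $\delta_P(y)\ge k+1$.

If $J=\emptyset$, then $\mu\ge1$ and $u\ge2$, because the $I_j$ are nonempty and proper. Then $y$ has weight zero and
\[
\delta(y)=\delta_P(y)+\mu(n-2k)\ge3+2(k-2)+n-2k=n-1.
\]
But weight zero lives in degrees at most $\max(\kappa,n-N)$. This is at most $n-2$, since $N\ge b\ge2$.

If $k>n-k$, represent $\partial_I$ by $-\one_{B\setminus I}$. On $M_I$ the corresponding degree is $n-k$, and subtracting $\one_B$ from $P$ adds $2(n-k)-n$ to $\delta_P$. The same argument then applies with $k$ replaced by $n-k$ and $P$ by $-P$.
\end{proof}

Let $L_0\subset L$ be the weight zero part. The next proof extends the familiar deformation by commuting derivations; compare \cite{GZ}. We use the tensor product of $A_\infty$-algebras \cite{SU,MS}. Its operations are universal sums of tensor products of composites of the operations of the two factors, and it is the usual tensor product if either factor is a dg algebra.

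\begin{lemma}\label{lem:L0}
If $(N,k)\ne(1,g)$, then all operations $l_r$ vanish on $L_0$.
\end{lemma}

\begin{proof}
For a $\ZZ/2$-graded space $W$, let $R_W$ be the completed free supercommutative algebra on $W^*$. The identity of $W$ is an even \emph{tautological element} of $W\otimes R_W$. We construct deformations over $R_E$ and over $R_W$, where $W=\bigoplus_{2\le j\le\kappa}\ext^j\fh$, and then combine them.

By \eqref{eq:lr}, an operation with all inputs in $E$ has output of degree at least $2(n-\kappa)-1$. This exceeds $\kappa$. It also exceeds $n-N$, unless $N=1$ and $n=2k$, which is the excluded case. So the tautological element of $E\otimes R_E$ is a Maurer--Cartan element. Its image under $F$ is a deformation $A'$ of $A$ over $R_E$ whose operations preserve multiplicities. It has no curvature. Indeed, all its terms have $\delta\ge2$, whereas cochains of weight zero without inputs are combinations of idempotents and have $\delta=0$.

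Next consider the group algebra $\Bbbk[\Gamma]$, with basis $z^m$. Its Hochschild cochains of weight zero are functions on $\Gamma^r$. The polynomials in the linear forms from $\fh$ constitute a dg Lie subalgebra $\mathfrak c$, namely the cobar complex of the symmetric coalgebra on $\fh$. It is graded by polynomial degree, and its cohomology is $\ext^j\fh$ in arity $j$ and polynomial degree $j$. On classes of degrees $j_1,\dots,j_r$, a transferred operation has polynomial degree $\sum j_i$ and arity $\sum j_i+3-2r$. These are never equal, so the minimal model of $\mathfrak c$ has no operations. Hence the tautological element of $W\otimes R_W$ gives a $\Gamma$-graded $A_\infty$ deformation $K$ of $\Bbbk[\Gamma]$ over $R_W$. All its terms have arity at least two.

In the $A_\infty$ tensor product $A'\otimes K$, the span of the elements $a\otimes z^{\bm(a)}$ is closed under all operations. It is a deformation of $A$ of weight zero over $R_{E\oplus W}$. Setting either set of parameters to zero makes one factor a dg algebra. So the first-order term along $E$ is that of $A'$, and along $W$ it consists of the cup products of the $\theta_\varphi$. The deformation may fail to be strictly unital. This is harmless, because the normalized cochains form a quasi-isomorphic dg Lie subalgebra of all cochains.

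We thus obtain a Maurer--Cartan element of $L_0$ over $R_{E\oplus W}$ whose linear term $x$ is tautological. Suppose that $r$ is minimal with $l_r\ne0$ on $L_0$. The part of order $r$ of the Maurer--Cartan equation reads $l_r(x,\dots,x)=0$. Hence $l_r$ vanishes on $E\oplus W$. By Lemma~\ref{lem:h} it vanishes on all of $L_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:formal}
Assume $(N,k)\ne(1,g)$. Then $l_r=0$ for $r\ge3$, and $l_2$ is given by the action of $\fh$ on the summands $M_I$. The deformations of $A$ over a local Artinian algebra $(R,\fm)$ are classified by
\[
(\HH^{\mathrm{even}}(A)\otimes\fm)\big/\exp(\fh\otimes\fm),
\]
and each of them lifts along every surjection onto $R$ from a local Artinian algebra.
\end{theorem}

\begin{proof}
The first statement combines Lemmas~\ref{lem:h}, \ref{lem:M} and \ref{lem:L0}. An $L_\infty$ quasi-isomorphism induces an isomorphism of deformation functors \cite[Section~4]{Ko}, so we may compute in $L$. Since $\fh$ is odd, every even element satisfies the Maurer--Cartan equation. Among the odd elements only $\fh$ acts nontrivially.
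\end{proof}

Together with Theorem~\ref{thm:HH}, this proves Theorem~\ref{thm:A}.

\begin{remark}
For $(N,k)=(1,g)$ the degree argument in Lemma~\ref{lem:L0} leaves room for operations on $E$ with values in $E^{2g-1}$, a space of dimension at most one. We do not know whether they vanish.
\end{remark}

\subsection{Graded surfaces of genus zero}

Let $g=0$. Then $\kappa\le n/2<N$, so $E=0$, and the excluded case does not occur. Suppose that the parity of $A$ is refined by a $\ZZ$-grading $|\cdot|$ in which the strand diagrams are homogeneous.

\begin{lemma}\label{lem:grading}
There is a $\varphi_0\in\Hom(H,\QQ)$ such that a class $x\in\HH^*(A)$ of weight $\partial P$ has $\ZZ$-degree $\delta_P(x)+\sum_i\lambda_iP_i$, where
\[
\lambda_i=\varphi_0(\partial_{\{i\}})+\frac{n-2k}{b}.
\]
In particular $\sum_i\lambda_i=n-2k$.
\end{lemma}

\begin{proof}
In genus zero every cycle has the form $\partial P$. Let $\gamma(s)\in\Gamma$ be the sum of the paths in the spanning tree of $Q$ from a fixed root to the elements of $s$. For a diagram $a\colon s\to t$, write $\bm(a)=\partial P+\gamma(t)-\gamma(s)$ with $\sum P_i=0$, and put
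\[
|a|_0=\iota(a)+\bar c_P(s)+\bar c_P(t)-\bar c_P(\cL)+\omega(\gamma(s),\gamma(t)).
\]
Let $a_1\colon s\to u$ and $a_2\colon u\to t$ have associated vectors $P_1,P_2$. Expanding with \eqref{eq:omega} gives
\begin{align*}
\omega(\bm(a_1),\bm(a_2))={}&\bar c_{P_1}(u)-\bar c_{P_1}(t)+\bar c_{P_2}(u)-\bar c_{P_2}(s)\\
&+\omega(\gamma(s),\gamma(u))+\omega(\gamma(u),\gamma(t))-\omega(\gamma(s),\gamma(t)).
\end{align*}
With \eqref{eq:iota}, this shows that $|\cdot|_0$ is a $\QQ$-grading of $A$. It also shows that the induced degree of a cochain of weight $\partial P$, with $\sum P_i=0$, is $\delta_P$.

The map $a\mapsto(|a|-|a|_0)\,a$ is therefore a derivation commuting with $d$. It has weight zero and $\delta=1$, so by Theorem~\ref{thm:HH} over $\QQ$ it is cohomologous to some $\theta_{\varphi_0}$. Its bracket with a cochain multiplies that cochain by the difference of its two degrees. On cohomology this difference is thus $\varphi_0(\partial P)$. This proves the formula when $\sum P_i=0$, and Lemma~\ref{lem:delta} gives the general case.
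\end{proof}

Let $V$ be the sum of the $M_I$ with $\lambda_I=2-k$. For $t\in V$ with components $t_I$, let $\operatorname{rk}(t)$ be the rank of the set $\{\partial_I:t_I\ne0\}$.

\begin{theorem}\label{thm:planar}
\leavevmode
\begin{enumerate}
\item We have $\HH^2(A)=\ext^2\fh\oplus V$. The $\ZZ$-graded deformations of $A$ over $(R,\fm)$ are classified by $(\HH^2(A)\otimes\fm)/\exp(\fh\otimes\fm)$. In particular the semi-universal base is smooth of dimension $\dim\HH^2(A)$.
\item Suppose that $Q$ is acyclic and $(n,k)\ne(4,2)$. Then there is a family of strictly unital, uncurved $A_\infty$ structures $A_t$ on $A$, polynomial in $t\in V$, with $A_0=A$ and with Kodaira--Spencer map the inclusion $V\subset\HH^2(A)$.
\item For every $t\in V$, the Hochschild dg Lie algebra of $A_t$ is quasi-isomorphic to $(\HH^*(A),[t,-])$. The deformations of $A_t$ are unobstructed, and
\[
\dim\HH^j(A_t)=
\begin{cases}
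\dim\HH^j(A)-\operatorname{rk}(t),& j=1,2,\\
\dim\HH^j(A),&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:grading}, $\ext^j\fh$ lies in degree $j$ and $M_I$ lies in degree $k+\lambda_I$. The transfer respects the $\ZZ$-grading, so (1) follows as in Theorem~\ref{thm:formal}.

Let $\lambda_I=2-k$ and $w=|I|/b\in(0,1)$. Then
\[
-\varphi_0(\partial_I)=k-2+(n-2k)w=(1-w)(k-2)+w(n-k-2),
\]
which is positive unless $(n,k)=(4,2)$. Since $Q$ is acyclic, no nonempty sequence of non-idempotent diagrams returns to its starting set. So the normalized Hochschild complex is finite-dimensional, and its cochains without inputs have degree zero. It has only finitely many weights, and $-\varphi_0$ is positive on the weights of $V$. Hence the Maurer--Cartan element
\[
\mu_t=\sum_{r\ge1}\frac1{r!}F_r(t,\dots,t)
\]
is a finite sum, and it has no curvature term. It defines $A_t$, which proves (2).

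For the same reason, twisting $F$ by $t$ involves only finite sums. We get an $L_\infty$ morphism from $(L,[t,-])$ to the Hochschild complex of $A_t$. Filter both sides by the value of $-\varphi_0$ on the weights. On the associated graded complexes the linear part of this morphism is $F_1$, so it is a quasi-isomorphism. The differential $[t,-]$ is zero except for the map $\fh\to V$, which has rank $\operatorname{rk}(t)$. Every element of degree two still satisfies the Maurer--Cartan equation. This proves (3).
\end{proof}

This proves Theorem~\ref{thm:B}.

\begin{example}
For the disc we find $\HH^*(A)=\Bbbk$, in agreement with \cite{SSW}. For an annulus, $M_{\{i\}}$ is nonzero exactly when $k=n_i$, and then it is one-dimensional. The deformation space thus has dimension
\[
\#\{i: n_i=k,\ \lambda_i=2-k\}.
\]
Since $\lambda_1+\lambda_2=n_1+n_2-2k$, two directions occur only for $k=n_1=n_2=2$. In that case the two classes have degrees with sum $4$, matching the degrees $m+3$ and $1-m$ found in \cite{LW}. For $b\ge3$, the summand $\ext^2\fh$ survives in every fibre, so no $A_t$ is rigid. This contrasts with the generic rigidity for $k=1$ in \cite{BSW}.
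\end{example}

\subsection{Deformations by boundary chords}

We return to arbitrary genus and fix $\emptyset\ne I\subsetneq B$. Choose the arc system as follows. Take a small arc around each stop on the circles in $I$. Add $n-N$ arcs with both ends on these circles, cutting the rest of $\Sigma$ into one annulus around each circle not in $I$. In each annulus, join every line of that circle to a circle in $I$ by one arc.

Every inner segment now lies on a circle in $I$ and borders a disc whose stop lies on a circle outside $I$. Hence $\partial_I\in\Gamma$ equals $1$ on every inner segment. Let $\bar A$ be the quotient of $A$ by the dg ideal of diagrams whose multiplicity is at least $2$ somewhere. Let $Z_I\subset\bar A$ be the subcomplex spanned by the diagrams of multiplicity $\partial_I$. The chords of such a diagram, together with the small arcs, go once around each circle in $I$.

\begin{proposition}\label{prop:curv}
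For this arc system, $A\to\bar A$ is a quasi-isomorphism and $M_I\cong H^*(Z_I)$. Every even cocycle $z\in Z_I$ is central, and the curved dg algebras $(\bar A,d,tz)$, $t\in\Bbbk$, form a deformation with first-order class $[z]\in M_I$.
\end{proposition}

\begin{proof}
The ideal is acyclic mod $2$. For $N=1$ this is proved in \cite[Section~4]{LOT2}, and the general case follows by the embedding used in Proposition~\ref{prop:small}. It is therefore acyclic over $\Bbbk$. So $A$ and $\bar A$ have the same Hochschild cohomology in each weight.

A cochain of $\bar A$ of weight $\partial_I$ can have no inputs, since its output would otherwise have multiplicity at least $2$ somewhere. Hence this weight space is $Z_I$. An element $z\in Z_I$ commutes with the idempotents, because $\partial_I$ is a cycle, and it is annihilated on both sides by all other diagrams. So it is central, and $tz$ is a Maurer--Cartan element when $z$ is even and closed.
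\end{proof}

\begin{remark}
In Seidel's picture, a partial compactification deforms the category by a curvature built from the Reeb orbit around the added divisor. Proposition~\ref{prop:curv} suggests that the divisor relevant to $M_I$ lies over the locus where $n_i$ of the $k$ points run into the $i$-th end for every $i\in I$. A Floer-theoretic construction of the fibres $A_t$ along these lines would extend the geometric half of \cite{BSW} to symmetric products.
\end{remark}

\end{document}
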